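\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\V}{\mathscr V}
\newcommand{\dom}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\kk}{\mathbf k}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Stochastic contraction semigroups in Banach spaces]
{Generation theorems and a maximal inequality for stochastic contraction semigroups in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a separable reflexive Banach space and let $1<p<\infty$. We prove a Hille--Yosida theorem for the equation
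$$\mathrm du_t=Au_t\dd t+\sum_k B_ku_t\dd W^k_t$$
with unbounded, non-commuting coefficients: the stochastic semigroups on $E$ which contract the $p$-th moment correspond bijectively to the pairs $(A,B)$ satisfying a first order resolvent inequality. For $E=L^p(\mu;K)$, with $K$ a Hilbert space, we prove the matching Lumer--Phillips theorem: the inequality on $\dom(A)$ suggested by It\^o's formula is necessary and sufficient, with no assumption of coercivity, analyticity or closability. If $E$ is $2$-smooth, $0<\theta<1$ and $p_\theta=1+(p-1)/\theta^2>2$, then the equation with noise $(\theta Bu+g)\dd W$ satisfies
$$\E\sup_{0\le t\le T}\|u_t\|^r\le C\|u_0\|^r+C\,\E\Big(\int_0^T\|g_t\|^2_{\gamma(H,E)}\dd t\Big)^{r/2}$$
in the sharp range $0<r<p_\theta$. The case $B=0$ is the maximal inequality of van Neerven and Zhu.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a $C_0$-semigroup on a separable reflexive real Banach space $E$. Let $W$ be a cylindrical Brownian motion in a Hilbert space $H$ with orthonormal basis $(h_k)_{k\ge1}$, relative to a filtration $(\F_t)$ satisfying the usual conditions, and put $W^k=Wh_k$. We study the equation
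\begin{equation}\label{eq:SEE}
\mathrm du_t=Au_t\dd t+\sum_kB_ku_t\dd W_t^k+g_t\dd W_t,\qquad u_0=x,
\end{equation}
where $g$ is progressively measurable with values in the space $\gamma(H,E)$ of $\gamma$-radonifying operators.

For $B=0$ the contractive theory is well understood. The theorems of Hille--Yosida and Lumer--Phillips decide when $A$ generates a contraction semigroup. If it does, and $E$ is $2$-smooth, then $u$ has continuous paths and
\begin{equation}\label{eq:max}
\E\sup_{0\le t\le T}\|u_t\|^r\le C\|x\|^r+C\,\E\Big(\int_0^T\|g_t\|^2_{\gamma(H,E)}\dd t\Big)^{r/2}
\end{equation}
for $0<r<\infty$. This was proved by van Neerven and Zhu \cite{NZ}, after work of Kotelenez \cite{Kot} and others in Hilbert spaces and of Brze\'zniak and Peszat \cite{BP} for twice differentiable norms. Veraar and van Winden \cite{VW} recently showed that contractivity cannot simply be omitted, even in Hilbert spaces.

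Unbounded operators $B_k$, such as transport noise, cannot be treated by a fixed point argument based on \eqref{eq:max}. For second moments in Hilbert space the appropriate replacement for dissipativity is
\begin{equation}\label{eq:Hilbert}
2(Ax|x)+\sum_k\|B_kx\|^2\le0,\qquad x\in\dom(A).
\end{equation}
Its coercive form underlies the variational method \cite{KR}. Solutions under \eqref{eq:Hilbert} itself were constructed, in various settings, by Fagnola \cite{Fag}, Holevo \cite{Hol}, Le Jan and Raimond \cite{LJR}, and Lototsky and Rozovskii \cite{LR}. These constructions use the inner product, either to regularise the coefficients or through the orthogonality of the Wiener chaoses. The Banach space results known to us require more structure: an analytic semigroup and small noise \cite{NVW}, operators $B_k$ generating commuting groups \cite{BNVW}, or particular classes of differential operators \cite{Kry}. The following example shows that \eqref{eq:Hilbert} does not determine what happens in $L^q$.

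\begin{ex}\label{ex:Hardy}
Consider $\mathrm du=\Delta u\dd t+\beta|\xi|^{-1}u\dd W^1$ on $\R^n$, $n\ge3$. In $L^2(\R^n)$, condition \eqref{eq:Hilbert} holds if and only if $|\beta|\le(n-2)/\sqrt2$, and by scaling it does not help to subtract a constant from $\Delta$. We shall see that the equation generates a stochastic semigroup on $L^q(\R^n)$ with $\E\|u_t\|^q\le\|u_0\|^q$ if and only if $|\beta|\le\sqrt2\,(n-2)/q$. For $q<2$ this goes beyond \eqref{eq:Hilbert}. For $q\ge n$ the noise operator does not map $\dom(\Delta)$ into $L^q$.
\end{ex}

Our purpose is to extend both generation theorems, and the maximal inequality, to \eqref{eq:SEE}. We use the language of stochastic semigroups, which goes back to Skorokhod \cite{Sko}. Let $(\F^W_t)$ be the augmented filtration of $W$, let $1<p<\infty$, and let $U_t:E\to L^p(\Omega,\F_t^W;E)$, $t\ge0$, be linear contractions. Write $U_{s,t}x$ for $U_{t-s}x$ evaluated at the Brownian motion $W_{s+\cdot}-W_s$. By independence, the rule $U_{s,t}(1_Fx)=1_FU_{s,t}x$ extends $U_{s,t}$ to all $\xi\in L^p(\Omega,\F_s;E)$, and
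\begin{equation}\label{eq:super}
\E(\|U_{s,t}\xi\|^p\,|\,\F_s)\le\|\xi\|^p.
\end{equation}
We call $U$ a \emph{stochastic contraction semigroup of order $p$} if, for all $x\in E$,
$$U_0x=x,\qquad U_{s,t}U_sx=U_tx\quad(s\le t),\qquad \lim_{t\downarrow0}\E\|U_tx-x\|^p=0.$$

By a \emph{pair} $(A,B)$ we mean a closed densely defined operator $A$ whose resolvent $R(\lambda)$ exists for all $\lambda>0$, together with bounded operators $B_k:\dom(A)\to\dom(A^*)^*$. Domains carry their graph norms. By duality $R(\lambda)$ maps $\dom(A^*)^*$ into $E$, so
$$Q_k(\lambda):=R(\lambda)B_kR(\lambda)$$
is bounded on $E$. The pair \emph{generates} $U$ if, for all $\lambda>0$, $k\ge1$ and $x\in E$,
\begin{equation}\label{eq:gen}
\int_0^\infty e^{-\lambda t}\,\E(U_tx)\dd t=R(\lambda)x,\qquad
\int_0^\infty e^{-\lambda t}\,\E(W_t^k\,U_tx)\dd t=Q_k(\lambda)x.
\end{equation}
When the $B_k^*$ are defined on $\dom(A^*)$, so that \eqref{eq:SEE} has its usual weak formulation, $U_tx$ is its unique integrable $W$-adapted weak solution for $g=0$; see Theorem \ref{thm:weak}.

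For $z=(z_1,\dots,z_d)$ we write $z\cdot w=\sum_{k\le d}w^kz_k$. We denote by $\tau_\lambda$ an exponential time of rate $\lambda$ independent of $W$, and by $p'$ the conjugate exponent.

\begin{thm}[Hille--Yosida]\label{thm:HY}
Every stochastic contraction semigroup of order $p$ on $E$ has exactly one generator, and is determined by it. A pair $(A,B)$ is such a generator if and only if
\begin{equation}\label{eq:HY}
\Big\|\lambda R(\lambda)^*y+\lambda\sum_{k\le d}Q_k(\lambda)^*z_k\Big\|^{p'}\le\E\|y+z\cdot W_{\tau_\lambda}\|^{p'}
\end{equation}
for all $\lambda>0$, $d\ge1$ and $y,z_1,\dots,z_d\in E^*$.
\end{thm}

For $z=0$ this is the classical condition $\|\lambda R(\lambda)\|\le1$. Although \eqref{eq:HY} involves only the Wiener chaoses of orders $0$ and $1$, it controls the whole solution.

Next let $E=L^q(\mu;K)$ be separable, where $1<q<\infty$, $\mu$ is $\sigma$-finite and $K\neq\{0\}$ is a Hilbert space with inner product $(\cdot|\cdot)$. Put $\phi(a)=|a|^q/q$ for $a\in K$. For a positive operator $M$ on $K$ and $c\in\ell^2(K)$ let $M[c]=\sum_k(Mc_k|c_k)$. Thus
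$$\phi''(a)[c]=|a|^{q-2}|c|^2+(q-2)|a|^{q-4}\sum_k(a|c_k)^2,\qquad a\ne0.$$
For $q<2$ we set $\phi''(0)[c]=\infty$ if $c\neq0$, and $\phi''(0)[0]=0$.

\begin{thm}[Lumer--Phillips]\label{thm:LP}
Let $A$ generate a $C_0$-semigroup on $E=L^q(\mu;K)$. Let $b=(b_k)$ be a linear map from $\dom(A)$ to the measurable $\ell^2(K)$-valued functions such that
\begin{equation}\label{eq:LP}
\int\Big((Ax|\phi'(x))+\tfrac12\phi''(x)[bx]\Big)\dd\mu\le0,\qquad x\in\dom(A).
\end{equation}
Then the integrals
\begin{equation}\label{eq:Bb}
\ip{B_kx}{z}:=\int(b_kx|z)\dd\mu,\qquad x\in\dom(A),\ z\in\dom(A^*),
\end{equation}
converge absolutely, and $(A,B)$ generates a stochastic contraction semigroup of order $q$. Conversely, every stochastic contraction semigroup of order $q$ on $E$ arises in this way.
\end{thm}

If $\mu$ is a point mass, this describes the stochastic contraction semigroups of every order on a Hilbert space. The expression \eqref{eq:LP} is then the one in the coercivity condition of Gnann, Hoogendijk and Veraar \cite{GHV}.

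Recall that $E$ is \emph{$2$-smooth} if $\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+C\|y\|^2$ for some $C$ and all $x,y$. It has the \emph{Kadec--Klee property} if $x_n\to x$ weakly and $\|x_n\|\to\|x\|$ imply $x_n\to x$. All uniformly convex spaces have this property.

\begin{thm}[Maximal inequality]\label{thm:max}
Let $E$ be $2$-smooth and let $(A,B)$ generate a stochastic contraction semigroup of order $p$. Let $0<\theta<1$ and suppose that
$$p_\theta:=1+(p-1)/\theta^2>2.$$
Then $(A,\theta B)$ generates a stochastic contraction semigroup $U^\theta$ of order $p_\theta$. If $\int_0^T\|g_t\|^2_{\gamma(H,E)}\dd t<\infty$ almost surely, then
$$u_t=U_t^\theta x+\int_0^tU^\theta_{s,t}\,g_s\dd W_s$$
is well defined and has a weakly continuous version. It satisfies \eqref{eq:max} for $0<r<p_\theta$, with $C$ depending only on $p,\theta,r$ and $E$. The paths are continuous if $E$ has the Kadec--Klee property or if $B=0$.
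\end{thm}

The integral is a two-sided one, of the kind introduced by Pardoux and Protter \cite{PP}, and is constructed in Section \ref{sec:max}. There we also check that $u$ solves \eqref{eq:SEE}, with $\theta B$ in place of $B$, whenever the weak formulation is available. Taking $B=0$ and $\theta$ small gives the theorem of \cite{NZ}. In $L^q(\mu;K)$ with $q\ge2$, if \eqref{eq:LP} holds with $\frac12(1+\e)$ in place of $\frac12$, we obtain continuous paths and \eqref{eq:max} for $r<q+\e(q-1)$.

The range of $r$ is sharp. For $E=\R$, $A=-\frac12(p-1)$ and $B=(1,0,0,\dots)$, the process $(U_t^\theta1)^{p_\theta}$ is a positive continuous martingale tending to $0$, so its supremum over $[0,\infty)$ is not integrable.

The proof of Theorem \ref{thm:HY} tests the solution against products of increments over disjoint intervals, the functions from which It\^o \cite{Ito} built multiple integrals. The main difficulty in Theorem \ref{thm:LP} is that the solution leaves $\dom(A)$, while for $q>2$ the weight $|x|^{q-2}$ degenerates and \eqref{eq:LP} gives no bound for $bx$ in $E$. We remove the degeneracy by averaging \eqref{eq:LP} over three translates, in the spirit of Krylov's shaking of coefficients \cite{Kry2}. For Theorem \ref{thm:max} we write the solution as a conditional expectation of one whose additive and multiplicative noises are independent.

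We finish with some related work and two limitations. Lindsay and Wills \cite{LW,LW2} developed a Hille--Yosida theory for quantum stochastic cocycles on Hilbert space, based on matrix inequalities of all orders for a family of associated semigroups. Discretisation proofs of \eqref{eq:max} for $B=0$ appear in \cite{Kot,NV}. L\^e \cite{Le} used hypercontractivity to trade the strength of the noise against moments, and its use to separate random times comes from the study of Brownian filtrations \cite{BEKSY}. Our uniqueness statements concern solutions adapted to $W$; we make no claim of pathwise uniqueness in larger filtrations. Also, we do not know whether a criterion on $\dom(A)$ like \eqref{eq:LP} suffices in every $2$-smooth space. Theorem \ref{thm:weak} gives a criterion on $\dom(A^*)$ which needs no assumption on the norm.

\section{A Hille--Yosida theorem}

We write $\|\cdot\|_r$ for $L^r(\Omega)$-norms. For a partition $\pi=\{0=t_0<\dots<t_m=t\}$ and $\kk\in\{0,1,2,\dots\}^m$ put
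$$\chi_{\pi,\kk}=\prod_{j:\,k_j\ne0}\big(W^{k_j}_{t_j}-W^{k_j}_{t_{j-1}}\big).$$
For fixed $\pi$ these variables are orthogonal. Their span $\V_\pi$ grows when $\pi$ is refined. Let $\V_t$ be the union of the $\V_\pi$ over all partitions of $[0,t]$.

\begin{lem}\label{lem:dense}
$\V_t$ is dense in $L^r(\Omega,\F^W_t)$ for $1\le r<\infty$.
\end{lem}

\begin{proof}
It contains the multiple Wiener integrals of step functions vanishing near the diagonals. These are $L^2$-dense in each Wiener chaos \cite{Ito}. On a fixed chaos all $L^r$-norms are equivalent, and the chaoses span a dense subspace of $L^r$.
\end{proof}

Given operator families $D_0,D_1,\dots$ we write
$$D_{\pi,\kk}=D_{k_m}(t_m-t_{m-1})\cdots D_{k_1}(t_1-t_0).$$

\begin{lem}\label{lem:gen}
Let $U$ be a stochastic contraction semigroup of order $p$. Put $S(t)x=D_0(t)x=\E(U_tx)$ and $D_k(t)x=\E(W^k_tU_tx)$ for $k\ge1$. Then $S$ is a $C_0$-contraction semigroup, and
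\begin{align}
D_k(t+s)&=D_k(t)S(s)+S(t)D_k(s),\qquad k\ge1,\label{eq:der}\\
\E(\chi_{\pi,\kk}U_tx)&=D_{\pi,\kk}x.\label{eq:coeff}
\end{align}
Moreover, $U$ has a unique generator $(A,B)$. It determines $U$, it satisfies \eqref{eq:HY}, and
\begin{equation}\label{eq:Duh}
\ip{D_k(t)x}{z}=\int_0^t\ip{B_kS(s)x}{S(t-s)^*z}\dd s,\qquad x\in\dom(A),\ z\in\dom(A^*).
\end{equation}
\end{lem}

\begin{proof}
The semigroup law for $S$, \eqref{eq:der} and \eqref{eq:coeff} follow by conditioning. The first identity in \eqref{eq:gen} forces $A$ to be the generator of $S$. By \eqref{eq:der} and $\|D_k(t)\|\le C\sqrt t$, the maps $(x,x')\mapsto(S(t)x,\,D_k(t)x+S(t)x')$ form a $C_0$-semigroup on $E\times E$. Let $Q(\lambda)$ be the Laplace transform of $D_k$. The resolvent identity for this semigroup reads
\begin{equation}\label{eq:res}
Q(\lambda)-Q(\lambda')=(\lambda'-\lambda)\big(Q(\lambda)R(\lambda')+R(\lambda)Q(\lambda')\big),
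\end{equation}
that is, $Q(\lambda)(\lambda-A)R(\lambda')=(\lambda'-A)R(\lambda)Q(\lambda')$. Hence
$$\ip{B_kx}{z}:=\ip{Q(\lambda)(\lambda-A)x}{(\lambda-A^*)z}$$
does not depend on $\lambda$, and this is the only choice of $B_k$ satisfying \eqref{eq:gen}. The two sides of \eqref{eq:Duh} are continuous and have the same Laplace transform; recall that $S^*$ is strongly continuous by reflexivity.

The pair determines $S$ and the $D_k$, hence $U$, by \eqref{eq:coeff} and Lemma \ref{lem:dense}. Finally, \eqref{eq:gen} gives
$$\Big\langle x,\lambda R(\lambda)^*y+\lambda\sum_kQ_k(\lambda)^*z_k\Big\rangle=\int_0^\infty\lambda e^{-\lambda t}\,\E\ip{U_tx}{y+z\cdot W_t}\dd t,$$
and H\"older's inequality yields \eqref{eq:HY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HY}]
It remains to construct $U$ from a pair satisfying \eqref{eq:HY}.

\smallskip
\emph{Step 1} -- We pass from exponential times to fixed times. Taking $z=0$ shows that $A$ generates a contraction semigroup $S$. Taking $y=0$ shows that $\|\lambda Q_k(\lambda)\|\le C\lambda^{-1/2}$. On $E^*\times(E^*)^d$ define
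$$J_\lambda(y,z)=\Big(\lambda R(\lambda)^*y+\lambda\sum_{k\le d}Q_k(\lambda)^*z_k,\ \lambda R(\lambda)^*z\Big).$$
Each $Q_k$ satisfies \eqref{eq:res}, so $\lambda^{-1}J_\lambda$ is a pseudo-resolvent. Since $J_\lambda\to I$ strongly as $\lambda\to\infty$, it is the resolvent of a closed densely defined operator.

Put $N_t(y,z)=\E\|y+z\cdot W_t\|^{p'}$. Apply \eqref{eq:HY} with $y+z\cdot w$ in place of $y$ and integrate against the law of $W_t$. This gives $N_t(J_\lambda(y,z))\le\E N_{t+\tau_\lambda}(y,z)$. By induction,
\begin{equation}\label{eq:iter}
N_0(J_\lambda^n(y,z))\le\E N_{\Gamma}(y,z),
\end{equation}
where $\Gamma$ is a sum of $n$ independent copies of $\tau_\lambda$. In particular, for $\lambda>1$,
$$\|J_\lambda^n\|\le C_d\big(1+\sqrt{n/\lambda}\big)\le2C_d(1-1/\lambda)^{-n}.$$
By the classical generation theorem and the exponential formula \cite[Sections 1.5 and 1.8]{Paz}, $J^n_{n/t}$ converges strongly to a $C_0$-semigroup with resolvent $\lambda^{-1}J_\lambda$. It has the form
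$$(y,z)\mapsto\Big(S(t)^*y+\sum_{k\le d}D_k(t)^*z_k,\ S(t)^*z\Big),$$
where the operators $D_k(t)$ do not depend on $d$ and satisfy \eqref{eq:der}. For $\lambda=n/t$ we have $\Gamma\to t$ in all moments, so \eqref{eq:iter} becomes
\begin{equation}\label{eq:F}
\Big\|S(t)^*y+\sum_{k\le d}D_k(t)^*z_k\Big\|^{p'}\le\E\|y+z\cdot W_t\|^{p'}.
\end{equation}
In particular $\|D_k(t)\|\le C\sqrt t$, and the Laplace transform of $D_k$ equals $Q_k(\lambda)$ for all $\lambda>0$.

\smallskip
\emph{Step 2} -- Put $D_0=S$. Define $L_\pi:\V_\pi\otimes E^*\to E^*$ by $L_\pi(\chi_{\pi,\kk}y)=D_{\pi,\kk}^*y$. By \eqref{eq:der} and the semigroup law, these maps are consistent under refinement.

We claim that $\|L_\pi\eta\|\le\|\eta\|_{p'}$. Let $\pi^-$ be $\pi$ without its last point, and write
$$\eta=y+z\cdot(W_{t_m}-W_{t_{m-1}}),\qquad y,z_k\in\V_{\pi^-}\otimes E^*.$$
Then $L_\pi\eta=L_{\pi^-}\eta^-$, where
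$$\eta^-=S(t_m-t_{m-1})^*y+\sum_kD_k(t_m-t_{m-1})^*z_k.$$
Conditioning on $\F_{t_{m-1}}$ and using \eqref{eq:F}, we get $\|\eta^-\|_{p'}\le\|\eta\|_{p'}$. The claim follows by induction on $m$.

By Lemma \ref{lem:dense}, the $L_\pi$ extend to a contraction $L^{p'}(\Omega,\F^W_t;E^*)\to E^*$. Since $E$ is reflexive, its adjoint is a contraction $U_t:E\to L^p(\Omega,\F_t^W;E)$. It satisfies \eqref{eq:coeff}, and hence \eqref{eq:gen}. If $s\in\pi$, conditioning on $\F_s$ gives $\E(\chi_{\pi,\kk}U_{s,t}U_sx)=D_{\pi,\kk}x$. Therefore $U_{s,t}U_sx=U_tx$.

\smallskip
\emph{Step 3} -- We prove strong continuity. Take a two-sided Brownian motion, and let $\mathscr E$ be the space of $E$-valued $L^p$-functions of its increments on $(-\infty,0]$. Let $\xi^{(t)}$ denote $\xi\in\mathscr E$ shifted in time so that it depends on $(-\infty,-t]$. Then $\mathscr U_t\xi=U_{-t,0}\xi^{(t)}$ is a semigroup of contractions on $\mathscr E$.

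As $t\downarrow0$ we have $\E U_{-t,0}x\to x$, and the $\sigma$-algebras of the increments on $[-t,0]$ decrease to a trivial one. By reverse martingale convergence in $\mathscr E^*$, it follows that $U_{-t,0}x\to x$ weakly. If $f$ is a bounded continuous function of finitely many increments, then $f^{(t)}\to f$ boundedly, so $\mathscr U_t(fx)\to fx$ weakly. Such elements span a dense subspace. A semigroup which is weakly continuous at $0$ is strongly continuous \cite[Theorem 2.1.4]{Paz}. Applied to constants, this gives $\|U_tx-x\|_p\to0$.
\end{proof}

\section{A Lumer--Phillips theorem in $L^q$}

In this section $E=L^q(\mu;K)$, and constants depend only on $q$ unless indicated otherwise. A star on a convex function denotes its Legendre transform. Sums over $j$ run over $\{-1,0,1\}$. For $e\in K$ put
$$\phi_e(a)=\frac13\sum_j\phi(a+je).$$

\begin{lem}\label{lem:point}
Let $q>2$, $a,e\in K$ and $c,\beta,\zeta\in\ell^2(K)$. Then
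\begin{equation}\label{eq:three}
|\phi_e'(a)|^{2-q'}|\beta|^2\le C\sum_j|a+je|^{q-2}|c+j\beta|^2.
\end{equation}
If $e\neq0$, then $\phi_e^*$ is of class $C^2$, $(\phi_e^*)''\le3|e|^{2-q}$, and
\begin{equation}\label{eq:Young}
(c|\zeta)\le\frac16\sum_j\phi''(a+je)[c+j\beta]+\frac12(\phi_e^*)''(\phi_e'(a))[\zeta]+2(q-1)|\beta||\zeta|.
\end{equation}
For $q\le2$, \eqref{eq:Young} holds with $e=0$ and $\beta=0$.
\end{lem}

\begin{proof}
For $i\neq j$ we have $|a|+|e|\le3\max(|a+ie|,|a+je|)$. Hence two distinct indices $i,j$ satisfy $|a+ie|,|a+je|\ge\frac13(|a|+|e|)$. For these, $|c+i\beta|^2+|c+j\beta|^2\ge\frac12|\beta|^2$. Since $|\phi_e'(a)|^{2-q'}\le(|a|+|e|)^{q-2}$, we obtain \eqref{eq:three}.

Put $M_j=\phi''(a+je)$, $M=\phi_e''(a)=\frac13\sum_jM_j$ and $m=\max_j|a+je|\ge|e|$. Then $M_j\le(q-1)m^{q-2}$ and $M\ge\frac13m^{q-2}$. Thus $\phi_e$ is strongly convex and of class $C^2$, and $(\phi_e^*)''(\phi_e'(a))=M^{-1}$. With $\eta=M^{-1}\zeta$,
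\begin{align*}
(c|\zeta)&=\frac13\sum_j(M_j(c+j\beta)|\eta)-\frac13\sum_jj(M_j\beta|\eta)\\
&\le\frac16\sum_jM_j[c+j\beta]+\frac12M[\eta]+2(q-1)|\beta||\zeta|,
\end{align*}
which is \eqref{eq:Young}. For $q\le2$ the assertion is Young's inequality for the positive definite operator $\phi''(a)$, except when $q<2$ and $a=0$, where it is trivial.
\end{proof}

For $e\in E$ put $\psi_e(x)=\int\phi_e(x)\dd\mu$, where $e$ and $x$ are evaluated at the same point. Put $\psi=\psi_0=\|\cdot\|^q/q$. By convexity $\psi_e\ge\psi$, so $\psi_e^*\le\psi^*$. For $y\in E^*$ the function $\psi_e-\ip{\cdot}{y}$ has a minimiser $X$. Comparing its values at $X$ and $0$, we find
\begin{equation}\label{eq:X}
\psi_e'(X)=y,\qquad\|X\|^{q-1}\le C(\|y\|+\|e\|^{q-1}).
\end{equation}
Consequently $\psi_e^*(y)=\int\phi_e^*(y)\dd\mu$, and $X$ is a subgradient of $\psi_e^*$ at $y$.

\begin{lem}\label{lem:nonzero}
Each of $\dom(A)$ and $\dom(A^*)$ contains a function which is non-zero almost everywhere.
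\end{lem}

\begin{proof}
Choose $x_n\in\dom(A)$ with dense span in $E$ and $\sum_n\|x_n\|_{\dom(A)}<\infty$. At almost every point, $t\mapsto\sum_nt^nx_n$ is a non-zero analytic function on $(0,1)$, so it has only countably many zeros. By Fubini's theorem almost every $t$ gives a suitable function. The proof for $A^*$ is the same.
\end{proof}

Assume now \eqref{eq:LP}. Then $A$ is dissipative, so it generates a contraction semigroup. For $v,e\in\dom(A)$, averaging \eqref{eq:LP} over $x=v+je$ gives
\begin{equation}\label{eq:shaken}
\ip{Av}{\psi_e'(v)}+\frac16\sum_j\int\phi''(v+je)[bv+jbe]\dd\mu\le(\|v\|+\|e\|)^{q-1}\|Ae\|.
\end{equation}
We shall apply this to $v_n=nR(n)X$, where $X\in E$. We have $v_n\to X$, $\|v_n\|\le\|X\|$ and $Av_n=n(v_n-X)$. Since $\psi_e'$ is monotone,
\begin{equation}\label{eq:mono}
\ip{Av_n}{\psi_e'(X)}\le\ip{Av_n}{\psi_e'(v_n)}.
\end{equation}

\begin{lem}\label{lem:int}
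If \eqref{eq:LP} holds, then $\int|be||z|\dd\mu\le C\|e\|_{\dom(A)}\|z\|_{\dom(A^*)}$ for all $e\in\dom(A)$ and $z\in\dom(A^*)$.
\end{lem}

\begin{proof}
If $q\le2$, then $\phi''(a)\ge(q-1)|a|^{q-2}$. H\"older's inequality and \eqref{eq:LP} give $\|be\|_{L^q}^2\le\frac2{q-1}\|e\|\|Ae\|$, which suffices.

Let $q>2$, and let $e$ and $z$ have graph norm $1$. Choose $X$ with $\psi_e'(X)=z$. By \eqref{eq:X} and \eqref{eq:mono},
$$\ip{Av_n}{\psi_e'(v_n)}\ge\ip{v_n}{A^*z}\ge-C.$$
Now \eqref{eq:shaken}, \eqref{eq:three} and $\phi''(a)\ge|a|^{q-2}$ give $\int|\phi_e'(v_n)|^{2-q'}|be|^2\dd\mu\le C$. By Fatou's lemma, $\int|z|^{2-q'}|be|^2\dd\mu\le C$. As $\int|z|^{q'}\dd\mu\le1$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LP}]
Steps 1 and 2 prove the sufficiency of \eqref{eq:LP}. Steps 3 and 4 prove the converse.

\smallskip
\emph{Step 1} -- By Lemma \ref{lem:int}, \eqref{eq:Bb} defines a pair, and we must verify \eqref{eq:HY}. Fix $\lambda$, $y$ and $z=(z_1,\dots,z_d)$, and let $(\hat y,\hat z)=J_\lambda(y,z)$. Note that $\hat z_k\in\dom(A^*)$. Finite sequences are regarded as elements of $\ell^2(K)$.

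If $q\le2$, put $e=0$ and $\zeta=\hat z$. If $q>2$, take $e_*\in\dom(A)$ as in Lemma \ref{lem:nonzero}, and for $0<\e<1$ and $m\ge1$ put
$$e=\e e_*,\qquad\zeta=1_{\{|\hat z|\le m|e|^{q-1}\}}\,\hat z.$$
In both cases define $\tilde y\in E^*$ by
$$\ip{x}{\tilde y}=\lambda\ip{R(\lambda)x}{y}+\int(bR(\lambda)x|\zeta)\dd\mu.$$
By Lemma \ref{lem:int}, $\tilde y$ is bounded uniformly in $\e$ and $m$, and $\tilde y\to\hat y$ weakly as $m\to\infty$.

Fix $w\in\R^d$ and put $Y=y+z\cdot w$ and $\tilde Y=\tilde y+\hat z\cdot w$. The definitions give
$$\ip{Av}{\tilde Y}+\int(bv|\zeta)\dd\mu=\lambda\ip{v}{\tilde Y-Y},\qquad v\in\dom(A).$$
Choose $X$ with $\psi_e'(X)=\tilde Y$ and take $v=v_n$. Apply \eqref{eq:mono}, then \eqref{eq:Young} with $a=v_n$, $c=bv_n$, $\beta=be$, and then \eqref{eq:shaken}. The result is
$$\lambda\ip{v_n}{\tilde Y-Y}\le\frac12\int(\phi_e^*)''(\phi_e'(v_n))[\zeta]\dd\mu+\delta(w),$$
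where
$$\delta(w)=2(q-1)\int|be||\hat z|\dd\mu+(\|X\|+\|e\|)^{q-1}\|Ae\|.$$
The term $bv_n$, which need not converge, has disappeared. For $q>2$ the integrand is at most $3m^2|e|^q$. For $q\le2$ it is at most $C|v_n|^{2-q}|\zeta|^2$. Along a subsequence, $v_n\to X$ almost everywhere with a majorant in $L^q$, so dominated convergence applies in both cases. Since $X$ is a subgradient of $\psi_e^*$ at $\tilde Y$, we obtain
\begin{equation}\label{eq:sub}
\lambda\big(\psi_e^*(\tilde Y)-\psi_e^*(Y)\big)\le\frac12\int(\phi_e^*)''(\tilde Y)[\hat z]\dd\mu+\delta(w).
\end{equation}

\smallskip
\emph{Step 2} -- Substitute $w=W_{\tau_\lambda}$. At almost every point of the measure space, $w\mapsto\phi_e^*(\tilde y+\hat z\cdot w)$ is a convex $C^2$-function with polynomially bounded second derivatives. Dynkin's formula and Tonelli's theorem give
$$\lambda\big(\E\psi_e^*(\tilde Y)-\psi_e^*(\tilde y)\big)=\frac12\,\E\int(\phi_e^*)''(\tilde Y)[\hat z]\dd\mu<\infty.$$
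Subtracting this from the expectation of \eqref{eq:sub} yields
$$\psi_e^*(\tilde y)\le\E\psi_e^*(Y)+\lambda^{-1}\E\delta(W_{\tau_\lambda}).$$
The last term vanishes for $q\le2$. For $q>2$ it is $O(\e)$ uniformly in $m$, by \eqref{eq:X}. Hence, for every $x\in E$,
$$\ip{x}{\tilde y}-\psi_e(x)\le\E\psi^*(y+z\cdot W_{\tau_\lambda})+O(\e).$$
Let $m\to\infty$, then $\e\to0$, and take the supremum over $x$. We get $\psi^*(\hat y)\le\E\psi^*(y+z\cdot W_{\tau_\lambda})$, which is \eqref{eq:HY}.

\smallskip
\emph{Step 3} -- Conversely, let $U$ be a stochastic contraction semigroup of order $q$ with generator $(A,B)$. Put $b^t_k=t^{-1}D_k(t)$. By \eqref{eq:Duh},
\begin{equation}\label{eq:bt}
\lim_{t\downarrow0}\ip{b_k^tx}{z}=\ip{B_kx}{z},\qquad x\in\dom(A),\ z\in\dom(A^*).
\end{equation}
Let $x\in\dom(A)$, $y=\psi'(x)$ and $\zeta\in(E^*)^d$. By Young's inequality,
$$\E\ip{U_tx}{y+\zeta\cdot W_t}\le\psi(x)+\E\psi^*(y+\zeta\cdot W_t).$$
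Since $\psi(x)=\ip xy-\psi^*(y)$, this says that
\begin{equation}\label{eq:test}
\sum_{k\le d}\ip{b_k^tx}{\zeta_k}\le\frac1t\ip{x-S(t)x}{y}+\frac1t\big(\E\psi^*(y+\zeta\cdot W_t)-\psi^*(y)\big).
\end{equation}

Suppose that $q\le2$. Then the right-hand side converges as $t\downarrow0$ for every $\zeta$. By uniform boundedness and \eqref{eq:bt}, $b_k^{1/n}x$ converges weakly in $E$. The limit $b_kx$ is linear in $x$ and satisfies \eqref{eq:Bb}, and
\begin{equation}\label{eq:test2}
\int\Big(\sum_{k\le d}(b_kx|\zeta_k)-\frac12(\phi^*)''(y)[\zeta]\Big)\dd\mu\le-\ip{Ax}{\psi'(x)}.
\end{equation}
For $q=2$ take $\zeta_k=b_kx$. For $q<2$ we have $(\phi^*)''(0)=0$, so scaling a $\zeta$ supported in $\{x=0\}$ shows that $bx=0$ there. Next take
\begin{equation}\label{eq:zeta}
\zeta_k=1_F\,\phi''(x)b_kx,\qquad k\le d,
\end{equation}
where $F$ has finite measure and $|x|$, $|x|^{-1}$, $|b_1x|,\dots,|b_dx|$ are bounded on $F$. On $F$ we have $(\phi^*)''(y)=\phi''(x)^{-1}$. Letting $F\uparrow\{x\ne0\}$ and $d\to\infty$ gives \eqref{eq:LP}, and shows that $bx$ is $\ell^2(K)$-valued.

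\smallskip
\emph{Step 4} -- Let $q>2$. Taylor's formula gives
$$|a|^{q-2}|h|^2\le C\big(\phi(a+h)-\phi(a)-(h|\phi'(a))\big).$$
As $\E\psi(U_tx)\le\psi(x)$, it follows that
$$\E\int|x|^{q-2}|U_tx-x|^2\dd\mu\le C\ip{x-S(t)x}{\psi'(x)},\qquad x\in E.$$
Let $e\in\dom(A)$ and $z\in\dom(A^*)$. Choose $X$ with $\psi_e'(X)=z$, and average the last inequality over $x=X+je$. The average of the pairings on the right is
$$\ip{X-S(t)X}{z}+\frac13\sum_jj\ip{e-S(t)e}{\psi'(X+je)}\le C_{e,z}\,t.$$
On the left use \eqref{eq:three} with $c=U_tX-X$ and $\beta=U_te-e$. Bessel's inequality gives $|b^te|^2\le t^{-1}\E|U_te-e|^2$ pointwise. Therefore
\begin{equation}\label{eq:weighted}
\sup_{t>0}\int\rho_z|b^te|^2\dd\mu<\infty,\qquad\rho_z:=|z|^{2-q'}.
\end{equation}

Fix $z_*\in\dom(A^*)$ as in Lemma \ref{lem:nonzero}, and a free ultrafilter on the positive integers. Let $be$ be the weak limit of $b^{1/n}e$ along this ultrafilter in $L^2(\rho_{z_*}\mu;\ell^2(K))$. Then $b$ is linear. By \eqref{eq:weighted}, for each $z\in\dom(A^*)$ the weak limit also exists for the weight $\rho_z+\rho_{z_*}$, and it is necessarily the same function. Since $\int_{\{z\ne0\}}|z|^2\rho_z^{-1}\dd\mu=\|z\|^{q'}$, we may test with $z$. Thus \eqref{eq:bt} gives \eqref{eq:Bb}.

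Finally take $\zeta$ as in \eqref{eq:zeta}, with $|z_*|^{-1}$ also bounded on $F$. The left-hand side of \eqref{eq:test} converges along the ultrafilter. The right-hand side converges by dominated convergence, because
$$0\le\phi^*(y+h)-\phi^*(y)-(h|(\phi^*)'(y))\le C|y|^{q'-2}|h|^2.$$
We obtain \eqref{eq:test2} for these $\zeta$, and \eqref{eq:LP} follows as in Step 3.
\end{proof}

\begin{ex}
Let $A=\Delta$ on $L^q(\R^n)$ and $b_ku=\sigma_k\cdot\nabla u+c_ku$, where the coefficients are measurable and $\sum_k(|\sigma_k|^2+c_k^2)<\infty$ almost everywhere. For $u\in W^{2,q}$ one has
$$-\int|u|^{q-2}u\Delta u=(q-1)\int_{\{u\neq0\}}|u|^{q-2}|\nabla u|^2;$$
see \cite{MS}. Substituting $v=|u|^{q/2}$, we see that \eqref{eq:LP} is equivalent to
$$\frac12\int\sum_k\Big|\sigma_k\cdot\nabla v+\frac q2c_kv\Big|^2\le\int|\nabla v|^2,\qquad v\in W^{1,2}(\R^n).$$
To derive this inequality from \eqref{eq:LP}, take $u=(v+\e e^{-|\xi|^2})^{2/q}$ with $0\le v\in C_c^\infty$, and use Fatou's lemma and density. The map $b$ is determined by $B$, because $\dom(A^*)$ contains $C_c^\infty$. So, whenever \eqref{eq:Bb} defines a pair, the inequality is necessary and sufficient for generation. Hardy's inequality, with its sharp constant $4/(n-2)^2$, now gives the thresholds in Example \ref{ex:Hardy}.
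\end{ex}

\section{Paths and weak solutions}

We return to a general separable reflexive space $E$. In the next three lemmas $U$ is a stochastic contraction semigroup of order $p$ with generator $(A,B)$, and $u_t=U_tx$.

\begin{lem}\label{lem:weakcont}
The process $u$ has a weakly continuous version, and $\P(\sup_t\|u_t\|>a)\le a^{-p}\|x\|^p$ for $a>0$.
\end{lem}

\begin{proof}
By \eqref{eq:super}, $\|u_t\|^p$ is a supermartingale, which gives the estimate over rational times. For $z\in E^*$ and $t\le T$,
$$\ip{u_t}{S(T-t)^*z}=\E(\ip{u_T}{z}\,|\,\F_t^W),$$
and this Brownian martingale has a continuous version. Use this for all rational $T$ and all $z$ in a countable dense set. Letting $T\downarrow t_0$, we see that almost surely, for all $t_0\ge0$, the oscillation of $\ip{u_t}z$ at $t_0$ along the rationals is zero. By reflexivity $u$ extends from the rationals to a weakly continuous process. This is a version, since $u$ is right-continuous in $L^p$.
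\end{proof}

We use this version from now on.

\begin{lem}\label{lem:jumps}
The process $\|u_t\|$ is almost surely c\`adl\`ag, and it has no fixed time of discontinuity.
\end{lem}

\begin{proof}
Since $u_t=U_{h,t}U_hx$, and $U_{h,t}x$ has the law of $u_{t-h}$, we have
$$\big|\|u_t\|_p-\|u_{t-h}\|_p\big|\le\|U_hx-x\|_p.$$
Thus the supermartingale $\|u_t\|^p$ has continuous expectation, and it has a c\`adl\`ag modification $N$. Weak lower semicontinuity gives $\|u_t\|^p\le\min(N_{t-},N_t)$ for all $t$. For fixed $t$, Fatou's lemma gives $\E N_{t-}\le\E N_t$, so $N_{t-}=N_t$ almost surely. It remains to show that $N$ and $\|u\|^p$ are indistinguishable.

Let $\eta\in\V_\pi\otimes E^*$, where $\pi$ is a partition of $[0,T]$. Put $Y_t=U_{t,T}^*\eta$, the adjoint being taken in the filtration of $W$. Then $\ip{u_t}{Y_t}$ is a martingale, and $\|Y_t\|^{p'}$ is a submartingale. By backward induction, $Y_{t_j}=y+z\cdot(W_{t_j}-W_{t_{j-1}})$ with $y,z$ measurable at time $t_{j-1}$, and on $[t_{j-1},t_j]$
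$$Y_t=S(t_j-t)^*\big(y+z\cdot(W_t-W_{t_{j-1}})\big)+\sum_kD_k(t_j-t)^*z_k.$$
Hence $Y$ has continuous paths, and so does $\ip{u_t}{Y_t}$.

Let $\sigma$ be a bounded $(\F^W_t)$-stopping time, $\sigma_n=2^{-n}(\lfloor2^n\sigma\rfloor+1)$, and $F=\{\sigma_n=T\}$. Optional sampling gives
$$\E1_F\ip{u_T}{\eta}=\E1_F\ip{u_\sigma}{Y_\sigma}\le\|1_Fu_\sigma\|_p\|\eta\|_{p'}.$$
By Lemma \ref{lem:dense}, $\E1_F\|u_T\|^p\le\E1_F\|u_\sigma\|^p$. Summing over the values $T$ of $\sigma_n$ and using Fatou's lemma, we get $\E N_\sigma\le\E\|u_\sigma\|^p$. Hence $N_\sigma=\|u_\sigma\|^p$ almost surely. Both processes are optional, so the optional section theorem completes the proof.
\end{proof}

Let $W'$ be an independent copy of $W$ on a second probability space, with expectation $\E'$. For $0<\theta<1$ put
$$(P_\theta F)(W)=\E'F\big(\theta W+\sqrt{1-\theta^2}\,W'\big).$$
Nelson's theorem \cite{Nel} states that $P_\theta$ is a contraction from $L^r$ to $L^{1+(r-1)/\theta^2}$ for $r>1$.

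\begin{lem}\label{lem:theta}
The operators $U_t^\theta=P_\theta U_t$ form a stochastic contraction semigroup of order $p_\theta$ with generator $(A,\theta B)$. If $E$ has the Kadec--Klee property, then $t\mapsto U_t^\theta x$ has a continuous version.
\end{lem}

\begin{proof}
Since $\|P_\theta F\|\le P_\theta\|F\|$, Nelson's theorem gives contractivity and strong continuity in $L^{p_\theta}$. Formula \eqref{eq:coeff} holds for $U^\theta$ with $\theta D_k$ in place of $D_k$ for $k\ge1$. This gives the semigroup law, as in Step 2 of the proof of Theorem \ref{thm:HY}, and identifies the generator.

Assume the Kadec--Klee property. By Lemma \ref{lem:jumps}, the discontinuities of $u$ are covered by countably many random times $\sigma_i=\sigma_i(W)$ in $(0,\infty]$, whose laws have no atoms in $(0,\infty)$. Write $\tilde W=\theta W+\sqrt{1-\theta^2}\,W'$, and let $I$ run over the dyadic intervals of length $2^{-n}$. By Nelson's theorem with $r=1+\theta^2$,
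$$\E\sum_I\P'(\sigma_i(\tilde W)\in I)^2\le\sum_I\P(\sigma_i\in I)^{2/(1+\theta^2)}\longrightarrow0\qquad(n\to\infty).$$
Hence, for almost every $W$, we have $\P'(\sigma_i(\tilde W)=t)=0$ for all $i$ and all finite $t$ simultaneously. For such $W$ and any $t$, the path $u(\tilde W)$ is $\P'$-almost surely continuous at $t$. Also $\E'\sup_t\|u_t(\tilde W)\|<\infty$ for almost every $W$, by Lemma \ref{lem:weakcont}. By dominated convergence, $t\mapsto\E'u_t(\tilde W)$ is continuous.
\end{proof}

Approximating by simple functions and using the estimate in Lemma \ref{lem:weakcont}, we see that the assertions on weak continuity and continuity extend to $t\mapsto U_{s,t}\xi$ and $t\mapsto U^\theta_{s,t}\xi$ for $\F_s$-measurable $\xi$.

Now let $A$ generate a $C_0$-semigroup $S$. Call $B$ \emph{regular} if $\ip{B_kx}z=\ip x{B_k^*z}$ for bounded operators $B_k^*:\dom(A^*)\to E^*$ such that $\sum_k\ip x{B_k^*z}^2<\infty$ for all $x\in E$ and $z\in\dom(A^*)$. By the closed graph theorem this sum is at most $C_z\|x\|^2$. A \emph{weak solution} of \eqref{eq:SEE} is an adapted, weakly continuous process with
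$$\ip{u_t}z=\ip xz+\int_0^t\ip{u_s}{A^*z}\dd s+\sum_k\int_0^t\big(\ip{u_s}{B_k^*z}+\ip{g_sh_k}z\big)\dd W_s^k,\qquad z\in\dom(A^*).$$
Call it \emph{integrable} if $\sup_{t\le T}\|u_t\|\in L^r(\Omega)$ for some $r>1$ and all $T$. In Example \ref{ex:Hardy}, $B$ is regular when $q'<n$, by Hardy's inequality.

\begin{thm}\label{thm:weak}
Let $B$ be regular and $g=0$. The following are equivalent.
\begin{enumerate}
\item $(A,B)$ generates a stochastic contraction semigroup $U$ of order $p$.
\item For each $x\in E$ there is an integrable weak solution with $\E\|u_t\|^p\le\|x\|^p$ for all $t$.
\item For all $y,z_1,\dots,z_d\in\dom(A^*)$, with $\eta=A^*y+\sum_kB_k^*z_k$,
$$\liminf_{t\downarrow0}\frac1t\Big(\E\|y-t\eta+z\cdot W_t\|^{p'}-\|y\|^{p'}\Big)\ge0.$$
\end{enumerate}
In this case $U_tx$ is the only integrable weak solution adapted to $(\F_t^W)$.
\end{thm}

\begin{proof}
Let $u$ be an integrable weak solution, and let $\chi$ be $\F_s$-measurable with all moments finite. Put $m_0(t)=\E(\chi u_{s+t})$ and $m_k(t)=\E(\chi(W^k_{s+t}-W^k_s)u_{s+t})$. By the product rule,
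\begin{equation}\label{eq:system}
\frac{\mathrm d}{\mathrm dt}\ip{m_0}z=\ip{m_0}{A^*z},\qquad
\frac{\mathrm d}{\mathrm dt}\ip{m_k}z=\ip{m_k}{A^*z}+\ip{m_0}{B_k^*z}.
\end{equation}
Weak solutions of $m'=Am$ are unique, so this system has at most one solution with given initial values.

(2)$\Rightarrow$(1). Take $s=0$ and $\chi=1$. Then $m_0(t)=S(t)x$, so $S$ is contractive. Laplace transformation of \eqref{eq:system} shows that $u_t$ satisfies \eqref{eq:gen} in place of $U_tx$. Now \eqref{eq:HY} follows as in Lemma \ref{lem:gen}.

(1)$\Rightarrow$(2). Comparing Laplace transforms shows that $S(t)x$ and $D_k(t)x$ solve \eqref{eq:system}. Let $u_t=U_tx$ and
$$M_t=\ip{u_t}z-\ip xz-\int_0^t\ip{u_s}{A^*z}\dd s.$$
The first equation in \eqref{eq:system} shows that $M$ is a martingale. The second gives
$$\E\big((M_t-M_s)(W^k_t-W^k_s)\,|\,\F_s\big)=\E\Big(\int_s^t\ip{u_v}{B_k^*z}\dd v\,\Big|\,\F_s\Big).$$
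This identifies the covariation of $M$ with each $W^k$. By the martingale representation theorem, $u$ is a weak solution. It is integrable by Lemma \ref{lem:weakcont}. For any integrable weak solution $\tilde u$, repeated use of \eqref{eq:system} gives $\E(\chi_{\pi,\kk}\tilde u_t)=D_{\pi,\kk}x$. Hence $\E(\tilde u_t|\F_t^W)=U_tx$, which proves the uniqueness assertion.

(1)$\Rightarrow$(3). By \eqref{eq:Duh}, $S(t)^*(y-t\eta)+\sum_kD_k(t)^*z_k=y+o(t)$. Apply \eqref{eq:F}.

(3)$\Rightarrow$(1). The case $z=0$ shows that $A^*$ is dissipative, so $S$ is contractive. Fix $\lambda,y,z$ as in \eqref{eq:HY} and let $(\hat y,\hat z)=J_\lambda(y,z)$. For $w\in\R^d$ put
$$Y(w)=y+z\cdot w,\qquad\hat Y(w)=\hat y+\hat z\cdot w,\qquad f_0=\|Y\|^{p'},\qquad f=\|\hat Y\|^{p'}.$$
Apply (3) to $(\hat Y(w),\hat z)$, for which $\eta=\lambda(\hat Y(w)-Y(w))$. By convexity,
$$f(w)\le(1-\lambda t)\,\E f\Big(w+\frac{W_t}{1-\lambda t}\Big)+\lambda tf_0(w)+o(t).$$
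By Alexandrov's theorem, $\lambda f-\frac12\Delta f\le\lambda f_0$ almost everywhere. The singular part of $\Delta f$ is non-negative, so this also holds in the sense of distributions. Both functions have polynomial growth. Mollifying and applying Dynkin's formula gives $f(0)\le\E f_0(W_{\tau_\lambda})$, which is \eqref{eq:HY}.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

Lemmas \ref{lem:weakcont} and \ref{lem:theta} prove all assertions about $U_t^\theta x$; note that $U^\theta=S$ when $B=0$. It remains to construct and estimate $X_t=\int_0^tU^\theta_{s,t}g_s\dd W_s$.

We use two known inequalities. By \cite[Lemmas 2.1 and 2.2]{NZ}, for $\nu\ge2$ the function $\Psi=\|\cdot\|^\nu$ on a $2$-smooth space is differentiable and
\begin{equation}\label{eq:Taylor}
\Psi(x+h)\le\Psi(x)+\ip h{\Psi'(x)}+C\big(\|x\|^{\nu-2}\|h\|^2+\|h\|^\nu\big).
\end{equation}
Lenglart's inequality \cite{Len} concerns a finite non-negative adapted sequence $(Z_i)$ and a predictable non-decreasing sequence $(\alpha_i)$ starting at $0$. If $\E Z_\sigma\le\E\alpha_\sigma$ for all stopping times $\sigma$, then $\E\max_iZ_i^\gamma\le\frac{2-\gamma}{1-\gamma}\E\max_i\alpha_i^\gamma$ for $0<\gamma<1$.

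Call $g$ \emph{elementary} if there is a partition $\pi=\{0=t_0<\dots<t_m=T\}$ such that $g=G_j$ on $(t_{j-1},t_j]$, where $G_j$ is $\F_{t_{j-1}}$-measurable, takes finitely many values, and vanishes on all but finitely many $h_k$. For each such partition put
\begin{equation}\label{eq:sums}
X_t^\pi=\sum_{j:\,t_j\le t}U^\theta_{t_j,t}\int_{t_{j-1}}^{t_j}g_s\dd W_s.
\end{equation}
We define $X$ as the limit of these sums, and then extend by continuity in $g$.

\smallskip
\emph{Step 1} -- We separate the two noises. Fix $2<r<p_\theta$ and choose $\rho\in(\theta,1)$ with $\nu:=p_\rho>r$. Put $\kappa=\theta/\rho$ and $\kappa'=\sqrt{1-\kappa^2}$. On the product space,
$$W^{(1)}=\kappa W+\kappa'W',\qquad W^{(2)}=\kappa'W-\kappa W'$$
are independent cylindrical Brownian motions for the product filtration $(\G_t)$. Let $V$ be the semigroup $U^\rho$ driven by $W^{(1)}$; it has order $\nu$. For $\G_s$-measurable $\xi$ we have $\E'V_{s,t}\xi=U^\theta_{s,t}\E'\xi$. Indeed, for $\xi=1_F1_{F'}x$ this follows from independence and $P_\kappa P_\rho=P_\theta$. Consequently
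\begin{equation}\label{eq:lift}
X_t^\pi=\frac1{\kappa'}\E'v_t^\pi,\qquad v_t^\pi:=\sum_{j:\,t_j\le t}V_{t_j,t}\int_{t_{j-1}}^{t_j}g_s\dd W^{(2)}_s.
\end{equation}

\smallskip
\emph{Step 2} -- Let $\xi_j\in L^\nu(\G_{t_j};E)$ have conditional mean zero given $\G_{t_{j-1}}$ and the whole path of $W^{(1)}$. Put
$$a_j=\E(\|\xi_j\|^\nu|\G_{t_{j-1}})^{1/\nu},\qquad a=\Big(\sum_ja_j^2\Big)^{1/2},\qquad w_t=\sum_{j:\,t_j\le t}V_{t_j,t}\xi_j.$$
We claim that
\begin{equation}\label{eq:basic}
\E\sup_{t\le T}\|w_t\|^r\le C\,\E a^r.
\end{equation}
Since $w$ is weakly right-continuous, it suffices to bound the maximum $w^*$ of $\|w_t\|$ over a finite set $F\supset\pi$.

For $t_{j-1}\le t<t_j$ let $\mathscr H_t$ be generated by $\G_{t_{j-1}}$ and $(W_s^{(1)})_{s\le t}$, and let $\mathscr H_T=\G_T$. Put $\tilde w_j=V_{t_{j-1},t_j}w_{t_{j-1}}$ and $\Delta_j=\|\tilde w_j+\xi_j\|^\nu-\|\tilde w_j\|^\nu$. By \eqref{eq:super}, the process $\|w_t\|^\nu-\sum_{t_j\le t}\Delta_j$ is an $(\mathscr H_t)$-supermartingale starting at $0$.

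Let $\sigma$ be an $F$-valued $(\mathscr H_t)$-stopping time. Both $\tilde w_j$ and $\{\sigma\ge t_j\}$ are determined by $\G_{t_{j-1}}$ and $W^{(1)}$. So the linear term in \eqref{eq:Taylor} has mean zero, and
\begin{align*}
\E\|w_\sigma\|^\nu&\le C\,\E\sum_j1_{\{\sigma\ge t_j\}}\big(\|\tilde w_j\|^{\nu-2}\|\xi_j\|^2+\|\xi_j\|^\nu\big)\\
&\le C\,\E\sum_j1_{\{\sigma>t_{j-1}\}}\big(\|w_{t_{j-1}}\|^{\nu-2}a_j^2+a_j^\nu\big).
\end{align*}
The second line uses the conditional H\"older inequality and \eqref{eq:super}. The last sum is the value at $\sigma$ of a sequence which is predictable along $F$. Lenglart's inequality with $\gamma=r/\nu$, followed by Young's inequality, gives
$$\E(w^*)^r\le C\,\E\big((w^*)^{\nu-2}a^2+a^\nu\big)^{r/\nu}\le\tfrac12\E(w^*)^r+C\,\E a^r.$$
The left-hand side is finite, so \eqref{eq:basic} follows.

For $w=v^\pi$, the Kahane--Khintchine inequality gives $a_j^2\le C(t_j-t_{j-1})\|G_j\|^2_{\gamma(H,E)}$. By \eqref{eq:lift} and Jensen's inequality,
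\begin{equation}\label{eq:maxpi}
\E\sup_{t\le T}\|X_t^\pi\|^r\le C\,\E\Big(\int_0^T\|g_t\|_{\gamma(H,E)}^2\dd t\Big)^{r/2}.
\end{equation}
The same proof gives \eqref{eq:maxpi} for $r=2$.

\smallskip
\emph{Step 3} -- We show that the sums converge as the mesh $|\pi|$ tends to $0$. Let $\pi'=\{s_i\}$ refine $\pi$, and put $\xi_i'=\int_{s_{i-1}}^{s_i}g\dd W^{(2)}$. Define
$$\delta_j=\sum_{t_{j-1}<s_i\le t_j}(V_{s_i,t_j}-I)\xi_i',\qquad
\ell^j_t=\sum_{t_{j-1}<s_i\le t}V_{s_i,t}\xi_i'\quad(t_{j-1}\le t<t_j).$$
For $t_{j-1}\le t<t_j$ the semigroup law gives
\begin{equation}\label{eq:diff}
v_t^{\pi'}-v_t^\pi=\sum_{l:\,t_l\le t}V_{t_l,t}\delta_l+\ell_t^j,
\end{equation}
and at $t=T$ the same holds without the last term.

Given $\G_{t_{j-1}}$ and $W^{(1)}$, the variable $\delta_j$ is a centred Gaussian sum with coefficients $\sqrt{s_i-s_{i-1}}\,(V_{s_i,t_j}-I)G_jh_k$. The space $E$ has type $2$, and only finitely many vectors $G_jh_k$ occur. By Minkowski's inequality and the strong continuity of $V$,
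$$\E(\|\delta_j\|^\nu|\G_{t_{j-1}})^{2/\nu}\le\omega(|\pi|)\,(t_j-t_{j-1}),$$
where $\omega$ depends on $g$ and $V$, and $\omega(h)\to0$ as $h\downarrow0$. By \eqref{eq:basic}, the supremum of the sum in \eqref{eq:diff} has $r$-th moment at most $C(\omega(|\pi|)T)^{r/2}$. Applying \eqref{eq:basic} to each $\ell^j$ gives
$$\E\max_j\sup_t\|\ell_t^j\|^r\le C_g\sum_j(t_j-t_{j-1})^{r/2}\le C_gT|\pi|^{r/2-1}.$$
Comparing two partitions with a common refinement and using \eqref{eq:lift}, we find a process $X$ with $\E\sup_t\|X_t^\pi-X_t\|^r\to0$. It depends linearly on $g$ and satisfies \eqref{eq:maxpi}.

Adding $\int_{t_{j-1}}^tg\dd W$ to $X_t^\pi$ on $[t_{j-1},t_j)$ removes the jumps at the points of $\pi$, and this correction tends to $0$ uniformly. The corrected process is weakly continuous by Lemma \ref{lem:weakcont}. It is continuous if $B=0$ or, by Lemma \ref{lem:theta}, if $E$ has the Kadec--Klee property. These properties pass to $X$.

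\smallskip
\emph{Step 4} -- We treat small exponents and general integrands. Put $\alpha_t=\int_0^t\|g_s\|^2_{\gamma(H,E)}\dd s$, and let $\sigma\le T$ be a stopping time. Replacing $G_j$ by $1_{\{\sigma>t_{j-1}\}}G_j$ does not change \eqref{eq:sums} on $[0,\sigma]$. Applying \eqref{eq:maxpi} with $r=2$ and letting $|\pi|\to0$, we get $\E\sup_{t\le\sigma}\|X_t\|^2\le C\,\E\alpha_\sigma$. Stopping when $\alpha$ reaches $\e$ gives
\begin{equation}\label{eq:tail}
\P\Big(\sup_{t\le T}\|X_t\|>a\Big)\le Ca^{-2}\,\E(\alpha_T\wedge\e)+\P(\alpha_T\ge\e),\qquad a,\e>0.
\end{equation}
Taking $\e=a^2$ and integrating against $ra^{r-1}\dd a$ proves the maximal inequality for $0<r<2$.

By \eqref{eq:tail}, the map $g\mapsto X$ is continuous from convergence in probability in $L^2(0,T;\gamma(H,E))$ to uniform convergence in probability. Elementary processes are dense among the progressively measurable ones, both in this sense and in each $L^r(\Omega;L^2(0,T;\gamma(H,E)))$. The map therefore has a unique continuous extension, which inherits the path properties and the maximal inequality.

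Finally, suppose that $B$ is regular. By Theorem \ref{thm:weak} and approximation of the initial value, the $j$-th term of \eqref{eq:sums} is a weak solution on $[t_j,T]$ of the homogeneous equation with coefficients $(A,\theta B)$. Summing over $j$ and passing to the limit, first in $\pi$ and then in $g$, shows that $u=U^\theta x+X$ is a weak solution of \eqref{eq:SEE} with $\theta B$ in place of $B$. \qed

\end{document}
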